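\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,citecolor=black,linkcolor=blue]{hyperref}

\newtheorem{bigthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bs}{\backslash}
\newcommand{\free}[1]{\Fp[\![#1]\!]}

\begin{document}

\title[Virtually free actions on pro-$p$ trees]
{A short proof of the splitting theorem for pro-$p$ groups acting
virtually freely on pro-$p$ trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Herfort, Zalesskii and Zapata showed that an infinite finitely generated
pro-$p$ group with a virtually free action on a pro-$p$ tree splits over an
edge stabilizer and is the fundamental pro-$p$ group of a finite graph of
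stabilizers. We give a short proof. By keeping finitely many orbits of
vertices and edges, and reattaching the edges, we replace the given tree by
one with finite quotient graph. The edges are selected by linear algebra in a
single finite module.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Bass--Serre theory recovers a group acting on a tree from the quotient graph
and the stabilizers. For a pro-$p$ group $G$ acting on a pro-$p$ tree $T$ the
same procedure works when $G\bs T$ is finite. A finitely generated abstract
group can always be brought into this situation by passing to an invariant
subtree, but a finitely generated pro-$p$ group need not have an invariant
subtree with finite quotient (see the introduction of \cite{CZ}).

Herfort, Zalesskii and Zapata overcame this difficulty for \emph{virtually
free} actions, those in which some open subgroup acts freely. The purpose of
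this paper is to give a short proof of their theorem.

\begin{bigthm}[{\cite[Thm.~1]{HZZ}}]\label{t:main}
Suppose that an infinite finitely generated pro-$p$ group $G$ has a virtually
free action on a pro-$p$ tree $T$.
\begin{itemize}
\item[\textup{(a)}] For some edge $e$ of $T$, the group $G$ is an amalgamated
free pro-$p$ product $G_1\amalg_{G_e}G_2$ with $G_1\ne G_e\ne G_2$, or a
pro-$p$ $\operatorname{HNN}$-extension $\operatorname{HNN}(G_1,G_e,t)$. Here
$G_1$ and $G_2$ are subgroups of $G$.
\item[\textup{(b)}] We have $G=\Pi_1(\cG,\Gamma)$ for a finite connected graph
of finite $p$-groups $(\cG,\Gamma)$ in which each vertex group is the
stabilizer of a vertex of $T$ and each edge group is the stabilizer of an edge
of $T$.
\end{itemize}
\end{bigthm}

The discrete model for this result is the theorem of Karrass, Pietrowski and
Solitar \cite{KPS}. The proof in \cite{HZZ} collapses $T$ until all edge
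stabilizers are conjugate, constructs an adapted generating set, establishes a
rank formula by induction, and reaches (a) through an inverse limit of
decompositions. Another induction gives (b). Along the way it uses
Scheiderer's structure theorem for pro-$p$ groups with a free subgroup of
index $p$, his finiteness theorem for conjugacy classes of finite subgroups
\cite{Sch}, and pro-$p$ theorems of Kurosh type.

Later work has made the theorem more general. Herfort and Zalesskii
\cite{HZ13} decomposed all finitely generated virtually free pro-$p$ groups,
and Zalesskii \cite{Z19} shortened part of their argument by means of Weiss's
theorem on $p$-adic permutation lattices. Starting from \cite{HZ13},
Chatzidakis and Zalesskii \cite{CZ} extended both (a) and (b) to wider classes
of actions. These routes to Theorem~\ref{t:main} pass through the structure
theory of virtually free pro-$p$ groups.

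We use none of these results. Instead we show directly that the quotient graph
can be made finite, provided that the ends of edges are allowed to move.

\begin{bigthm}\label{t:cofinite}
Suppose that a finitely generated pro-$p$ group $G$ has a virtually free
action on a pro-$p$ tree $T$. Then there are subsets $W\subseteq V(T)$ and
$E\subseteq E(T)$, each a finite union of $G$-orbits, and $G$-maps
$d_0',d_1'\colon E\to W$ which make $S=W\cup E$ a pro-$p$ tree.
\end{bigthm}

The construction imitates the choice of a spanning tree in a finite graph as a
set of edges whose boundaries form a basis. Modulo an open subgroup, $V(T)$
retracts onto a finite union of orbits $W$. Each edge of $T$ then has a
boundary in a finite module $M$ attached to $W$. Because $T$ is a tree, this
boundary map splits, and so some orbits of edges form a basis of $M$. They are
the edges of $S$.

The closest earlier statement known to us concerns abstract trees. Dicks and
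Dunwoody \cite{DD} proved that if a $G$-tree has finite edge stabilizers, then
every $G$-retract of its vertex set is the vertex set of a $G$-tree made from
some of the original edges. They slide edges along finite paths, which need
not exist in a pro-$p$ tree. Our two main tools are classical in origin.
Lemma~\ref{l:fix} is an orbit count in the manner of Smith theory.
Lemma~\ref{l:basis} is the exchange argument from the Krull--Schmidt theorem;
for profinite permutation modules compare \cite[Prop.~3.4]{MSZ} and its use in
\cite{Z19}.

As in \cite{HZZ}, a subgroup theorem follows at once.

\begin{bigthm}[{\cite[Thm.~2]{HZZ}}]\label{t:subgroup}
Let $(\cG,\Gamma)$ be a finite connected graph of finite $p$-groups. Every
finitely generated subgroup $H$ of $\Pi_1(\cG,\Gamma)$ is the fundamental
pro-$p$ group of a finite connected graph of groups of the form
$H\cap g\cG(m)g^{-1}$, with $m\in\Gamma$ and $g\in\Pi_1(\cG,\Gamma)$.
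\end{bigthm}

In \cite[Sec.~4]{HZZ}, Theorem~\ref{t:main} is also applied to $2$-generated
subgroups of free pro-$p$ products with procyclic amalgamation. We do not
revisit that application.

\medskip
\noindent\textbf{Notation.}
We fix a prime $p$. Subgroups and submodules are closed, maps are continuous,
and groups act on the left. We write $G_x$ for the stabilizer of $x$ and
$\Phi(G)$ for the Frattini subgroup of $G$. A \emph{$G$-map} is a
$G$-equivariant map, and a \emph{$G$-module} is a profinite
$\free{G}$-module. The coinvariants of a module $M$ under a subgroup $N$ are
denoted by $M_N$. For a profinite space $\Omega$, the free profinite
$\Fp$-module on $\Omega$ is $\free{\Omega}$, and $I(\Omega)$ is the kernel of
the augmentation $\free{\Omega}\to\Fp$. A map defined on $\Omega$ and its
linear extension are given the same name. Finally, $\Pi_1(\cG,\Gamma)$ is the
pro-$p$ completion of the usual fundamental group of a finite connected graph
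of finite $p$-groups $(\cG,\Gamma)$; inside it, $\cG(m)$ stands for the image
of $\cG(m)$.

\section{Preliminary Results}\label{s:prelim}

This section records the standard facts that we need; general references are
\cite{RZ00}, \cite{RZ10} and \cite{R}. For a pro-$p$ group $N$ acting on a
profinite space $\Omega$ we have $\free{\Omega}_N=\free{N\bs\Omega}$. An
$N$-module $M$ with $M_N=0$ is zero (Nakayama's lemma). In a finitely
generated pro-$p$ group, the Frattini subgroup of an open normal subgroup is
again open and normal.

A \emph{profinite graph} is a profinite space $T$ with two retractions
$d_0,d_1$ onto a closed subset $V=V(T)$. Its edge set $E(T)=T-V$ need not be
closed. Actions on $T$ are required to commute with $d_0$ and $d_1$. Put
\[
\partial\colon\free{T}\longrightarrow I(V),\qquad \partial t=d_1t-d_0t .
\]
A non-empty profinite graph is a \emph{pro-$p$ tree} if $\partial$ is
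surjective with kernel $\free{V}$. Surjectivity expresses connectedness: a
locally constant function on $V$ which agrees at the two ends of every edge is
constant.

Let $G$ act on a pro-$p$ tree $T$. The kernel of $d_0\colon\free{T}\to\free{V}$
is a $G$-invariant complement to $\free{V}$, so $\partial$ maps it
isomorphically onto $I(V)$. Hence there is a homomorphism of $G$-modules
\begin{equation}\label{e:sigma}
\sigma\colon I(V)\longrightarrow\free{T}
\qquad\text{with}\qquad \partial\sigma=\operatorname{id}.
\end{equation}

\begin{thm}\label{t:known}
Let a pro-$p$ group $G$ act on a pro-$p$ tree $S$.
\begin{itemize}
\item[\textup{(a)}] \textup{(\cite[Cor.~3.6]{RZ00})}
If the action is free, then $G$ is a free pro-$p$ group.
\item[\textup{(b)}] \textup{(\cite[Prop.~4.4]{ZM90}, \cite[Thm.~6.6.1]{R})}
If the action is virtually free and $\Gamma=G\bs S$ is finite, then
$G=\Pi_1(\cG,\Gamma)$, where $\cG(m)$ is the stabilizer of a suitable preimage
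of $m$ in $S$.
\end{itemize}
\end{thm}

\begin{rmk}
The cited sources prove (b) without assuming the action virtually free. The
case stated here is easy, and for completeness we verify it by a comparison of
ranks, a device also used in \cite{HZZ}.

Lift a maximal subtree $L$ of $\Gamma$ to $S$, and lift every other edge so
that it starts in the lift of $L$. Write $\tilde m$ for the lift of $m$, and
choose $g_e\in G$ with $d_1\tilde e=g_e\widetilde{d_1e}$, taking $g_e=1$ for
$e$ in $L$. As usual, these data give a graph of groups with
$\cG(m)=G_{\tilde m}$ and a homomorphism
$\varphi\colon\Pi_1(\cG,\Gamma)\to G$, whose image is generated by the
$G_{\tilde m}$ and the $g_e$. If an open subgroup $H$ contains this image, then
$g\tilde v\mapsto gH$ is a locally constant function on $V(S)$ which agrees at
the ends of each edge, so $H=G$. Thus $\varphi$ is onto.

Let $F$ be an open normal subgroup of $G$ acting freely, and put
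$n=1+|F\bs E(S)|-|F\bs V(S)|$. The exact homology sequence
\[
0\to H_1(F,\Fp)\to\Fp[F\bs E(S)]\to\Fp[F\bs V(S)]\to\Fp\to0
\]
shows that the free pro-$p$ group $F$ has rank $n$. The preimage of $F$ in the
abstract fundamental group of $(\cG,\Gamma)$ acts freely on the Bass--Serre
tree. The quotient graph has $[G:F\cG(m)]$ elements over each $m\in\Gamma$, as
does $F\bs S$, so this preimage is free of rank $n$. Hence $\varphi^{-1}(F)$ is
an $n$-generated pro-$p$ group mapping onto $F$. Since $F$ is Hopfian
\cite[Prop.~2.5.2]{RZ10}, the kernel of $\varphi$ is trivial.
\end{rmk}

\section{Virtually free actions on trees}\label{s:proof}

We prove four lemmas and then the three theorems of the Introduction. The
first lemma will make the relevant module finite, and the second will do the
same for spaces.

\begin{lemma}\label{l:frattini}
Let a pro-$p$ group $N$ act on a profinite space $\Omega$. Then the natural map
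$I(\Omega)_N\to I(\Phi(N)\bs\Omega)_N$ is an isomorphism.
\end{lemma}

\begin{proof}
The kernel of the surjection $I(\Omega)\to I(\Phi(N)\bs\Omega)$ is the closed
span of the elements $nx-x$ with $n\in\Phi(N)$ and $x\in\Omega$. For fixed $x$,
the identity $nn'x-x=n(n'x-x)+(nx-x)$ shows that $n\mapsto nx-x$ is a
homomorphism from $N$ to the elementary abelian group $I(\Omega)_N$. It
therefore vanishes on $\Phi(N)$.
\end{proof}

\begin{lemma}\label{l:retract}
Let a finite group $P$ act on a profinite space $X$, let $x_0\in X$, and let
$\alpha$ be a $P$-map from $X$ to a finite $P$-set. Then there is a $P$-map
$\rho\colon X\to X$ with finite image such that $\rho^2=\rho$,
$\rho(x_0)=x_0$ and $\alpha\rho=\alpha$.
\end{lemma}

\begin{proof}
Every $x\in X$ has a $P_x$-invariant clopen neighbourhood $O_x$ on which
$\alpha$ is constant and which is disjoint from $gO_x$ for all $g\notin P_x$.
Sending $gO_x$ to $gx$ defines a $P$-map $PO_x\to Px$ that preserves $\alpha$.
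Cover $X$ by $PO_{x_0},\dots,PO_{x_k}$, beginning with the given point $x_0$,
and at each point of $X$ apply the first of these $k+1$ maps that is defined
there. This gives a $P$-map $\theta\colon X\to X$ with finite image such that
$\theta(x_0)=x_0$ and $\alpha\theta=\alpha$. The positive powers of $\theta$
form a finite semigroup, so one of them is idempotent. Take it as $\rho$.
\end{proof}

When we do not specify $\alpha$, it is understood to be constant. The next
lemma turns an approximate fixed point into a true one. It is what will allow
us to reattach edges equivariantly.

\begin{lemma}\label{l:fix}
Let a pro-$p$ group $G$ act on a pro-$p$ tree $T$, and let $N$ be an open
normal subgroup acting freely. If $u$ and $w$ are vertices with
$G_uw\subseteq\Phi(N)w$, then $G_u$ fixes a point of $Nw$.
\end{lemma}

\begin{proof}
Put $V=V(T)$ and $K=G_u$; the $p$-group $K$ is finite since $K\cap N=\{1\}$. By
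compactness it suffices to find a $K$-fixed point in $U\bs Nw$ for each open
normal subgroup $U$ of $G$ contained in $N$. Lemma~\ref{l:retract} gives a
$G/U$-map $\rho\colon U\bs V\to U\bs V$ with finite image which fixes $Uw$.
Define $\chi\colon V\to\Fp$ by
\[
\chi(v)=
\begin{cases}
1&\text{if the $N$-orbit of $\rho(Uv)$ contains a $K$-fixed point},\\
0&\text{otherwise}.
\end{cases}
\]
This function is locally constant and $NK$-invariant, and $\chi(u)=1$. We have
to show that $\chi(w)=1$.

The map $\chi\partial$ induces a $K$-invariant function
$\lambda\colon N\bs T\to\Fp$. Suppose that $K$ fixes the point $Nt$ of
$N\bs T$. As $N/U$ acts freely on $U\bs T$, the map $\rho d_i$ is a
$K$-equivariant bijection from $U\bs Nt$ onto the $N$-orbit of $\rho(Ud_it)$,
for $i=0,1$. Hence $\chi(d_0t)=\chi(d_1t)$, that is, $\lambda(Nt)=0$. A
$K$-orbit which is not a fixed point has length divisible by $p$. Thus
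$\lambda$ vanishes on every $K$-orbit sum in $\free{N\bs T}$.

It follows that $\lambda(c)=0$ for every $K$-invariant $c\in\free{N\bs T}$.
Indeed, the retraction given by Lemma~\ref{l:retract} for $P=K$ and
$\alpha=\lambda$ carries $c$ to a finite linear combination of orbit sums
without changing $\lambda(c)$.

Now $K$ fixes $u$ and $\Phi(N)w$, so by Lemma~\ref{l:frattini} it fixes the
class of $w-u$ in $I(V)_N$. With $\sigma$ as in \eqref{e:sigma}, the image $c$
of $\sigma(w-u)$ in $\free{N\bs T}$ is therefore $K$-invariant, and
\[
\chi(w)-\chi(u)=\chi\partial\sigma(w-u)=\lambda(c)=0 .\qedhere
\]
\end{proof}

The last lemma selects the edges.

\begin{lemma}\label{l:basis}
Let a finite $p$-group $P$ act on a non-empty profinite space $X$, and let
$\pi\colon\free{X}\to M$ be a split epimorphism of $P$-modules with $M$ finite.
Then $X$ has a finite $P$-invariant subset $B$ such that $\pi$ maps $\Fp[B]$
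isomorphically onto $M$.
\end{lemma}

\begin{proof}
Take $\rho$ from Lemma~\ref{l:retract} with $\alpha=\pi|_X$. If $s$ is a
$P$-module section of $\pi$, then so is $\rho s$, and its values lie in
$\Fp[\rho(X)]$. We can thus choose a finite invariant subset $B$ of least size
such that $\pi\colon\Fp[B]\to M$ is a split epimorphism.

Suppose that the kernel of this map is non-zero. Being a direct summand, it
contains an indecomposable direct summand $Z$ of $\Fp[B]$. Let
$q\colon\Fp[B]\to Z$ be a $P$-module projection, let $B_1,\dots,B_k$ be the
orbits in $B$, and let $q_j\colon Z\to\Fp[B_j]$ be the coordinate maps. Then
$\sum_jqq_j=\operatorname{id}_Z$. The endomorphism ring of $Z$ is local by
Fitting's lemma, so some $qq_j$ is invertible, and this $q_j$ is a split
monomorphism. But $\Fp[B_j]$ is indecomposable, because its space of fixed
vectors has dimension one and every non-zero finite $P$-module has a non-zero
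fixed vector. So $q_j$ is an isomorphism, which means that
\[
\Fp[B]=Z\oplus\Fp[B-B_j].
\]
As $\pi(Z)=0$, a section of $\pi$ followed by the projection onto the second
summand is again a section. This contradicts the minimality of $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:cofinite}]
Put $V=V(T)$. Let $F$ be an open normal subgroup of $G$ acting freely on $T$,
and let $N=\Phi(F)$. Since $G$ is finitely generated, $N$ and $\Phi(N)$ are
open and normal in $G$.

\medskip
\noindent Step 1. \textit{The vertices.}
By Lemma~\ref{l:retract}, the space $\Phi(N)\bs V$ retracts $G$-equivariantly
onto a finite invariant subset. Let $W$ be the preimage of this subset in $V$.
It is a non-empty finite union of $G$-orbits. The composite $G$-map
\[
r\colon V\longrightarrow\Phi(N)\bs V\longrightarrow\Phi(N)\bs W
\longrightarrow N\bs W
\]
satisfies $r(w)=Nw$ for $w\in W$. For every $v\in V$ the group $G_v$ fixes the
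image of $v$ in $\Phi(N)\bs W$, so Lemma~\ref{l:fix} shows that
\begin{equation}\label{e:fix}
G_v\text{ fixes a point of the $N$-orbit }r(v)\subseteq W .
\end{equation}

\medskip
\noindent Step 2. \textit{The edges.}
By Lemma~\ref{l:frattini} we may identify $M=I(W)_F$ with $I(N\bs W)_F$. In
particular $M$ is finite. Consider the homomorphism of $G/F$-modules
\[
\pi\colon\free{F\bs T}=\free{T}_F\xrightarrow{\ \partial\ }I(V)_F
\xrightarrow{\ r\ }I(N\bs W)_F=M .
\]
The first arrow is split by \eqref{e:sigma}, and the second by the inclusion
$W\subseteq V$. Lemma~\ref{l:basis} provides a finite invariant subset $B$ of
$F\bs T$ for which $\pi\colon\Fp[B]\to M$ is an isomorphism. Let $E$ be the
preimage of $B$ in $T$. It is a finite union of $G$-orbits, and it consists of
edges because $\pi$ vanishes on vertices.

\medskip
\noindent Step 3. \textit{The tree.}
Pick one edge $e$ in each $G$-orbit of $E$. For $i=0,1$ we have
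$G_e\subseteq G_{d_ie}$, so by \eqref{e:fix} there is a point $d_i'e$ of
$r(d_ie)$ fixed by $G_e$. The rule $d_i'(ge)=gd_i'e$ then defines continuous
$G$-maps $d_i'\colon E\to W$, and $S=W\cup E$ becomes a profinite graph on
which $G$ acts. It remains to show that
\[
\partial'=d_1'-d_0'\colon\free{E}\longrightarrow I(W)
\]
is bijective.

Since $Nd_i'e=r(d_ie)$ for all $e\in E$, the map induced by $\partial'$ on
$F$-coinvariants is the isomorphism $\pi\colon\Fp[B]\to M$. By Nakayama's lemma
$\partial'$ is onto, and so we have an exact sequence
\[
H_1(F,I(W))\longrightarrow(\ker\partial')_F\longrightarrow\Fp[B]
\xrightarrow{\ \cong\ }M .
\]
As $\free{W}$ is a free $\free{F}$-module, the first term is isomorphic to
$H_2(F,\Fp)$. This is zero because $F$ is free pro-$p$
(Theorem~\ref{t:known}(a)). Hence $(\ker\partial')_F=0$, and
$\ker\partial'=0$ by Nakayama's lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
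The tree $S$ of Theorem~\ref{t:cofinite} has finite quotient graph, and its
vertices and edges are vertices and edges of $T$, with the same stabilizers.
So Theorem~\ref{t:known}(b) gives (b).

For (a), suppose first that $\Gamma$ has an edge $e$ outside the chosen maximal
subtree, with stable letter $t$. Let $G_1$ be the subgroup of $G$ generated by
the vertex groups and the other stable letters. Every defining relation of
$\Pi_1(\cG,\Gamma)$ not attached to $e$ is a relation in $G_1$, so
$G=\operatorname{HNN}(G_1,\cG(e),t)$.

Suppose now that $\Gamma$ is a tree. As long as the group of some edge equals
the group at one of its ends, contract that edge and keep the group at the
other end. This does not change $G$, and since $G$ is infinite some edge $e$
survives. Let $G_1$ and $G_2$ be the subgroups generated by the vertex groups
on the two sides of $e$. Both contain $\cG(e)$ properly, and the presentation
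shows as before that $G=G_1\amalg_{\cG(e)}G_2$. In both cases $\cG(e)$ is the
stabilizer of an edge of $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:subgroup}]
The stabilizers for the action of $\Pi_1(\cG,\Gamma)$ on its standard pro-$p$
tree are the conjugates of the groups $\cG(m)$; see \cite[Sec.~3]{ZM89}. Some
open normal subgroup meets each of the finitely many finite groups $\cG(m)$
trivially, so the action of $H$ is virtually free. Apply
Theorem~\ref{t:cofinite} and Theorem~\ref{t:known}(b) to it.
\end{proof}

Finite generation entered the proof of Theorem~\ref{t:cofinite} only to make
$\Phi(F)$ and $\Phi(\Phi(F))$ open. The example of Herfort and Zalesskii
\cite{HZ10}, recalled in \cite[Sec.~3]{HZZ}, shows that it cannot be omitted.

\begin{thebibliography}{99}

\bibitem{CZ}
Z.~Chatzidakis and P.~Zalesskii,
\emph{Pro-$p$ groups acting on trees with finitely many maximal vertex
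stabilizers up to conjugation},
Israel J. Math. \textbf{247} (2022), 593--634; arXiv:2007.06867.

\bibitem{DD}
W.~Dicks and M.~J.~Dunwoody,
\emph{Retracts of vertex sets of trees and the almost stability theorem},
J. Group Theory \textbf{10} (2007), 703--721; arXiv:math/0510151.

\bibitem{HZ10}
W.~Herfort and P.~Zalesskii,
\emph{A virtually free pro-$p$ need not be the fundamental group of a
profinite graph of finite groups},
Arch. Math. \textbf{94} (2010), 35--41.

\bibitem{HZ13}
W.~Herfort and P.~Zalesskii,
\emph{Virtually free pro-$p$ groups},
Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{118} (2013), 193--211.

\bibitem{HZZ}
W.~Herfort, P.~Zalesskii and T.~Zapata,
\emph{Splitting theorems for pro-$p$ groups acting on pro-$p$ trees and
$2$-generated pro-$p$ subgroups of free pro-$p$ products with procyclic
amalgamations},
arXiv:1103.2955.

\bibitem{KPS}
A.~Karrass, A.~Pietrowski and D.~Solitar,
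\emph{Finite and infinite cyclic extensions of free groups},
J. Austral. Math. Soc. \textbf{16} (1973), 458--466.

\bibitem{MSZ}
J.~W.~MacQuarrie, P.~Symonds and P.~Zalesskii,
\emph{Infinitely generated pseudocompact modules for finite groups and Weiss'
Theorem},
Adv. Math. \textbf{361} (2020), 106925.

\bibitem{R}
L.~Ribes,
\emph{Profinite graphs and groups},
Springer, Cham, 2017.

\bibitem{RZ00}
L.~Ribes and P.~Zalesskii,
\emph{Pro-$p$ trees and applications},
in: New horizons in pro-$p$ groups, Progr. Math. \textbf{184},
Birkh\"auser, Boston, 2000, 75--119.

\bibitem{RZ10}
L.~Ribes and P.~Zalesskii,
\emph{Profinite groups}, 2nd ed.,
Springer, Berlin, 2010.

\bibitem{Sch}
C.~Scheiderer,
\emph{The structure of some virtually free pro-$p$ groups},
Proc. Amer. Math. Soc. \textbf{127} (1999), 695--700.

\bibitem{Z19}
P.~Zalesskii,
\emph{Infinitely generated virtually free pro-$p$ groups and $p$-adic
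representations},
J. Topol. \textbf{12} (2019), 79--93; arXiv:1810.00638.

\bibitem{ZM89}
P.~Zalesskii and O.~Mel'nikov,
\emph{Subgroups of profinite groups acting on trees},
Math. USSR-Sb. \textbf{63} (1989), 405--424.

\bibitem{ZM90}
P.~Zalesskii and O.~Mel'nikov,
\emph{Fundamental groups of graphs of profinite groups},
Leningrad Math. J. \textbf{1} (1990), 921--940.

\end{thebibliography}

\end{document}
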